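# Electromagnetic cloaks generated by a curve or a square: counterexamples and short proofs of corrected estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Liu and Uhlmann state two estimates for regularized electromagnetic cloaks: one for a full cloak generated by a curve, and one for a partial cloak generated by a square. We show that both are false as stated, so neither can be proved at full strength. We then give short proofs of corrected statements. For the curve, their best rate $O(\delta^2)$ holds for all frequencies, directions and contents, once the conducting layer is replaced by three isotropic nonmagnetic shells. For the square, their estimate holds with their own layer when its conductivity is high enough. No boundary integral operators are used.

## 1. Statements

### Setting

As in [1], we work in the virtual space, since the blow-up map does not change the scattering amplitude.

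Let $\Gamma$ be a smooth simple non-closed arc, or the square $[-\ell,\ell]^2\times\{0\}$. Put $\rho=\operatorname{dist}(\cdot,\Gamma)$. For the square, $D_\delta=\{\rho<\delta\}$. For the arc, $D_\delta$ is the tube of radius $\delta$, closed by two caps that are dilates by $\delta$ of fixed shapes.

Write $D=D_\delta$. We call $K=D_{\delta/2}\Subset D$ the *core* and $D\setminus K$ the *layer*. Fix $c_0>0$ with $\operatorname{dist}(K,\partial D)\ge c_0\delta$, taking $c_0=1/2$ for the square, and set
$$\varrho=\operatorname{dist}(\cdot,K)/(c_0\delta),\qquad \zeta=\min(1,\varrho).$$

Outside $D$ we have $\varepsilon=\mu=I$ and $\sigma=0$. In $D$ these tensors are real, symmetric, bounded, uniformly positive definite and independent of the frequency $\omega$. Their values in $K$ are the *content*.

The incident wave is $P=pe^{i\omega d\cdot x}$, with $p,d\in\mathbb S^2$ and $p\perp d$. The total field $E\in H_{\rm loc}(\operatorname{curl})$ solves
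$$\operatorname{curl}\mu^{-1}\operatorname{curl}E=\kappa E,\qquad \kappa=\omega^2\varepsilon+i\omega\sigma. \tag{1}$$
The field $E-P$ is radiating, with far field $A(\hat x)$.

The layer of [1] is
$$\varepsilon=\delta^rM,\qquad \mu=\delta^sM,\qquad \sigma=\delta^tM. \tag{2}$$
Here $M=(\det N)N^{-1}$, where $N$ is the Jacobian of the map that stretches distances from $\Gamma$ by $1/\delta$.

For the arc, let $\tau$ be the unit tangent and $\Pi=I-\tau\tau^T$. Then
$$M\asymp\delta^{-1}\Pi+\delta^{-2}\tau\tau^T\ \text{ on the tube},\qquad M=\delta^{-2}I\ \text{ on the caps}. \tag{3}$$
For the square, $M=\operatorname{diag}(\delta^{-1},\delta^{-1},1)$ above and below $\Gamma$. With $\nu=\nabla\rho$, the whole layer satisfies
$$\nu\nu^T+\delta^{-1}(I-\nu\nu^T)\le M\le\delta^{-2}I. \tag{4}$$

### Previous results

Put $\beta_j=\min\{1,\ r+s-j,\ t+s-j\}$. The main theorems of [1], in the arXiv numbering, assert the following for the layer (2), every $\omega>0$ and all small $\delta$. The constant $C$ is independent of the content and of $p,d,\hat x$.

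**Claim I** ([1, Theorem 3.1]). For the arc, if $\beta_2\ge t/2$, then $|A|\le C(\delta^{\beta_1-t/2+1}+\delta^2)$. In particular $|A|\le C\delta$.

**Claim II** ([1, Theorem 4.1]). For the square, if $\beta_2>t/2$ and $|p\times e_3|,\ |d\cdot e_3|\le\alpha\ll1$, then $|A|\le C(\alpha+\delta^{2\beta_2-t}+\delta)$.

The choices of $(r,s,t)$ recommended in [1] are $(0,2,0)$ and $(0,5/2,0)$, respectively. We know of no other proof of these claims and of no earlier correction.

The acoustic analogues are in [2, 3]. Maxwell cloaks generated by a point are treated in [4, 5, 6], where the rate $\delta^3$ is reached. Thin tubes of fixed contrast are treated in [7].

### New results

Put $m=\min(r,t)$ and $\Lambda=\log(1/\delta)$. Contents may depend on $\delta$.

**Theorem 1 (Claim I is false).** Let $\Gamma$ be any arc, use the layer (2) with $\beta_2\ge t/2$, and suppose $p\cdot\tau\not\equiv0$ on $\Gamma$. Assume either

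- (a) $m\le0$, with any content; or
- (b) $m\le1$, with content $\varepsilon=\mu=I$, $\sigma=\delta^{-2}I$.

Then for almost every $\omega>0$ there is $k$ such that $|A(-d)|\ge\Lambda^{-k}$ along a sequence $\delta\to0$. So no bound by a positive power of $\delta$ holds.

**Theorem 2 (a full cloak of order $\delta^2$).** Let $\Gamma$ be any arc. In the layer take $\mu=I$ and $\varepsilon=\sigma=\lambda I$, where
$$\lambda=\delta^{-2}\ \text{ for }\varrho<\tfrac13,\qquad \lambda=\delta^{2}\ \text{ for }\tfrac13\le\varrho<\tfrac23,\qquad \lambda=1\ \text{ for }\varrho\ge\tfrac23 .$$
Then $|A(\hat x)|\le C\delta^2$ for every $\omega>0$, all small $\delta$, every content and all $p,d,\hat x$. The constant depends only on $\omega$ and the geometry.

**Theorem 3 (Claim II is false).** Let $\Gamma$ be the square, use the layer (2), and take $p=e_3$, $d=e_1$. Assume either

- (a) $m\ge1$, with any content; or
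- (b) $m\ge0$, with a content satisfying $\varepsilon+\sigma\le C\operatorname{diag}(\delta^{-1},\delta^{-1},\delta)$ above and below $\Gamma$.

Then $\limsup_{\delta\to0}|A(-d)|>0$ for almost every $\omega>0$.

Case (a) includes the admissible triple $(1,2,1)$. Case (b) includes $(0,5/2,0)$ with any fixed physical content pulled back by the stretching map.

**Theorem 4 (Claim II holds for $t\le-5/2$).** Under the hypotheses of Claim II, if $t\le-5/2$, then $|A(\hat x)|\le C(\alpha+\delta)$ for $\delta<\delta_0$. Here $C$ and $\delta_0$ depend only on $\omega$ and $\Gamma$.

We do not decide Claim I when $m>1$, or Claim II when both $m<0$ and $t>-5/2$.

**Where the original proof fails.** Lemma 3.4 of [1] uses a kernel expansion up to the diagonal, where it is not valid. It concludes that the magnetic boundary operator is $O(\delta)$ on the side of the tube. But on an infinite circular cylinder of any radius, the static version of this operator multiplies a uniform axial current by $-1/2$. Lemma 4.2 of [1] uses the same expansion. Our proofs do not rely on this diagnosis.

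**Sources of ideas.** The mechanism in Theorem 1 is the classical logarithmic response of a thin antenna [8]. Herglotz functions are used to limit invisibility in [9, 10]. Controlling arbitrary contents through dissipation and duality follows [11, 4, 5]. Low-permittivity covers appear in [12]. Uniform Maxwell bounds by compactness, as in our Lemma 4, are developed in [13].

## 2. Two standard identities

Dot products are bilinear. Let $\mathcal L=\operatorname{curl}\operatorname{curl}-\omega^2$ and
$$a^G(u,v)=\int_G\mu^{-1}\operatorname{curl}u\cdot\operatorname{curl}v-\kappa u\cdot v .$$
Write $a_0^G$ for the vacuum form, and omit $G$ when $G=\mathbb R^3$. Fix a ball $B$ and $\chi\in C_c^\infty(B;[0,1])$ equal to $1$ on a ball containing every $\overline{D_{2\delta}}$. We write $\|\cdot\|$ for the norm of $H(\operatorname{curl};B)$.

We use the following standard facts [14]. Problem (1) and the exterior problem with prescribed tangential trace are uniquely solvable. A radiating field with zero far field vanishes in the connected exterior region where $\mathcal Lu=0$ (Rellich's lemma and analyticity). Finally, if $u$ is radiating and $\mathcal Lu$ is supported in $\overline D$, then
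$$u=(I+\omega^{-2}\nabla\operatorname{div})\,\frac{e^{i\omega|x|}}{4\pi|x|}*\mathcal Lu. \tag{5}$$

For a real unit vector $q\perp\hat x$ and $Q(x)=qe^{-i\omega\hat x\cdot x}$, formula (5) gives the far field:
$$4\pi\,q\cdot u_\infty(\hat x)=\langle\mathcal Lu,Q\rangle=a_0(u,\chi Q)=\int u\cdot\mathcal L(\chi Q). \tag{6}$$
When $u=E-P$ we may replace $u$ by $E$ on the right, since $\mathcal LP=0$.

The second identity is the optical theorem:
$$\omega\int_D\sigma E\cdot\bar E+\omega\int_{\mathbb S^2}|A|^2=4\pi\operatorname{Im}\big(p\cdot A(d)\big). \tag{7}$$
Indeed, Green's formula on a large ball shows that the first term equals $\operatorname{Im}\oint(\hat x\times\operatorname{curl}E)\cdot\bar E$. Insert $E=P+u$. The incident part contributes $0$, and the scattered part contributes $-\omega\int|A|^2$. The cross terms give $\operatorname{Im}\langle\mathcal Lu,\bar P\rangle$, which (6) evaluates.

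## 3. Proof of Theorem 2

We split a plane wave into three pieces and switch off one piece in each shell.

**Lemma 1.** In a fixed neighbourhood of the arc, every smooth field $Q$ has a smooth decomposition $Q=W_1+\nabla\phi+W_2$ such that
$$W_1,\quad \operatorname{curl}\operatorname{curl}W_1,\quad W_2,\quad\nabla W_2$$
vanish on $\Gamma$. Each derivative of the pieces is bounded in terms of finitely many derivatives of $Q$.

*Proof.* Prolong the arc slightly and parametrize it by arclength as $y(\xi)$. Write nearby points as $x=y(\xi)+n$ with $n\perp\tau(\xi)$. Put
$$\phi=\int_0^\xi Q(y(\xi'))\cdot\tau(\xi')\,d\xi'+Q(y(\xi))\cdot n,\qquad W_2=|n|^2w(\xi).$$
On $\Gamma$ we have $\nabla\phi=Q$. Also $\nabla^2|n|^2=2\Pi$ there, so
$$\operatorname{curl}\operatorname{curl}W_2=(\nabla\operatorname{div}-\Delta)W_2=(2\Pi-4I)w\quad\text{on }\Gamma.$$
Choose $w=(2\Pi-4I)^{-1}(\operatorname{curl}\operatorname{curl}Q)(y(\xi))$ and $W_1=Q-\nabla\phi-W_2$. ∎

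Apply the lemma to the wave $Q$ in (6). For $j=1,2,3$, mollification gives a smooth $\zeta_j$ that equals $0$ near $\{\varrho\le(j-1)/3\}$, equals $1$ near $\{\varrho\ge j/3\}$, and satisfies $|\nabla^k\zeta_j|\le C_k\delta^{-k}$. Define
$$U=\zeta_1W_1+\nabla(\zeta_2\phi)+\zeta_3W_2\ \text{ in }D,\qquad U=Q\ \text{ outside }D.$$
This field is smooth and vanishes near the core. Since $\rho\le C\delta$ in $D$, we have the following bounds.

| Shell | $\lambda$ | $U$ | Size of $U$ | Size of $\operatorname{curl}\operatorname{curl}U$ |
|---|---|---|---|---|
| inner | $\delta^{-2}$ | $\zeta_1W_1$ | $O(\delta)$ | $O(\delta^{-1})$ |
| middle | $\delta^{2}$ | $W_1+\nabla(\zeta_2\phi)$ | $O(\delta^{-1})$ | $O(\delta)$ |
| outer | $1$ | $W_1+\nabla\phi+\zeta_3W_2$ | $O(1)$ | $O(1)$ |

In the layer $\kappa=(\omega^2+i\omega)\lambda$, so in each shell
$$|\operatorname{curl}\operatorname{curl}U-\kappa U|\le C\lambda^{1/2}.$$

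Test (1) with $\chi U$. Since $\mu=I$ on the support of $U$, integration by parts and (6) give
$$4\pi\,q\cdot A(\hat x)=-\int_{D\setminus K}E\cdot(\operatorname{curl}\operatorname{curl}U-\kappa U).$$
Let $X^2=\int_{D\setminus K}\lambda|E|^2$. We have $|D|\le C\delta^2$ and $A(\hat x)\perp\hat x$. So Cauchy–Schwarz gives $|A(\hat x)|\le C\delta X$ for every $\hat x$. By (7),
$$\omega X^2\le4\pi|A(d)|\le C\delta X.$$
Hence $X\le C\delta$ and $|A(\hat x)|\le C\delta^2$. ∎

## 4. Passing from imaginary to real frequencies

We prove Theorems 1 and 3 by estimating the backscattering amplitude at $\omega=i$, where it is given by a minimum principle. This section justifies that reduction.

For $\operatorname{Im}\omega>0$ and $v\in H(\operatorname{curl};\mathbb R^3)$,
$$-\operatorname{Im}\big(\bar\omega\,a(v,\bar v)\big)=\operatorname{Im}\omega\int\big(\mu^{-1}\operatorname{curl}v\cdot\operatorname{curl}\bar v+|\omega|^2\varepsilon v\cdot\bar v\big)+|\omega|^2\int\sigma v\cdot\bar v. \tag{8}$$
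By Lax–Milgram, the equation $a(R(\omega)F,v)=\int F\cdot v$ defines an operator $R(\omega):L^2\to H(\operatorname{curl})$. It is holomorphic in $\omega$ and symmetric for the bilinear pairing.

Let $J_\omega=\mathcal L(\chi P)$, which is supported in $\operatorname{supp}\nabla\chi$. Then
$$E=(1-\chi)P+R(\omega)J_\omega$$
solves (1), and $E-P\in H(\operatorname{curl};\mathbb R^3)$ satisfies (5). Both for $\operatorname{Im}\omega>0$ and for $\omega>0$, define
$$f(\omega)=\int E\cdot J_\omega=a_0^D(E,P)-a^D(E,P). \tag{9}$$
The second equality uses $a(E,\chi P)=0$. By (6), $f(\omega)=4\pi\,p\cdot A(-d)$ for $\omega>0$.

Write $\log^-x=\max(0,-\log x)$.

**Lemma 2.** For each compact interval $\mathcal I\subset(0,\infty)$,
$$\int_{\mathcal I}\log^-|f(\omega)|\,d\omega\le C\big(1+\log^-|f(i)|\big),$$
where $C$ is independent of $\delta$ and of the medium in $D$.

*Proof. Step 1: $f$ is continuous up to $(0,\infty)$.* The medium is fixed in this step. Let $\omega_n\to\omega>0$ with $\operatorname{Im}\omega_n\ge0$, and let $E_n$ be the corresponding fields. Put $c_n=(1+\|E_n\|_{L^2(B)})^{-1}$ and $e_n=c_nE_n$.

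Testing (1) with $\chi^2\bar e_n$ bounds $\chi\operatorname{curl}e_n$ in $L^2$. Together with (5), this gives a subsequence along which $c_n\to c$ and $e_n$ converges, weakly in $H_{\rm loc}(\operatorname{curl})$ and locally uniformly off $\overline D$. Formula (5) passes to the limit. By uniqueness, the limit is $cE$.

Suppose $c=0$. We use the div–curl lemma [15]: if $u_n,v_n\rightharpoonup0$ in $L^2_{\rm loc}$, and $\operatorname{div}u_n$ and $\operatorname{curl}v_n$ are bounded in $L^2_{\rm loc}$, then $u_n\cdot v_n\to0$ in distributions. Since $\operatorname{div}(\kappa_ne_n)=0$, it gives
$$\int\chi\,\kappa_ne_n\cdot\bar e_n\to0.$$
For large $n$, $\operatorname{Re}\kappa_n$ is uniformly positive. Hence $e_n\to0$ in $L^2(B)$, which contradicts $\|e_n\|_{L^2(B)}=1-c_n$. So $c>0$ and $E_n\rightharpoonup E$. Continuity follows from (9).

*Step 2: a uniform harmonic majorant.* Fix an open triangle $\mathcal T$ in the upper half-plane that contains $i$. Choose its base in $(0,\infty)$, with $\mathcal I$ in the interior of the base.

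Let $F\in L^2(D^c)$ be real with norm $1$, and put $g(\omega)=\omega\int F\cdot R(\omega)F$. By (8), $\operatorname{Im}g>0$ and $|g(i)|\le1$. Therefore $|g|^{1/2}$ has the harmonic majorant $\sqrt2\operatorname{Re}(-ig)^{1/2}$, whose value at $i$ is at most $\sqrt2$. By polarization, for real $F,F'\in L^2(D^c)$ the function
$$\Big|\omega\int F\cdot R(\omega)F'\Big|^{1/2}$$
has a harmonic majorant whose value at $i$ is at most $C\|F\|_{L^2}^{1/2}\|F'\|_{L^2}^{1/2}$.

The map $\omega\mapsto J_\omega\in L^2$ is entire, independent of the medium, and real on the imaginary axis. So $J_\omega=\sum_j(i\omega)^jF_j$ with real $F_j$, and
$$\sum_j\sup_{\omega\in\mathcal T}|\omega|^{j/2}\|F_j\|_{L^2}^{1/2}<\infty.$$
Insert this expansion in
$$f=\int(1-\chi)P\cdot J_\omega+\int J_\omega\cdot R(\omega)J_\omega .$$
The first term is bounded on $\mathcal T$ independently of the medium. For the second, use subadditivity of the square root and sum the majorants by Harnack's theorem. Thus $|\omega f|^{1/2}$ has a harmonic majorant on $\mathcal T$ whose value at $i$ is at most $C$.

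*Step 3: Jensen's inequality.* Let $\varpi$ be the harmonic measure of $\partial\mathcal T$ seen from $i$. Steps 1 and 2 give $\int|\omega f|^{1/2}d\varpi\le C$, and hence $\int\log^+|\omega f|\,d\varpi\le C$. Subharmonicity gives $\log|f(i)|\le\int\log|\omega f|\,d\varpi$. Therefore
$$\int\log^-|\omega f|\,d\varpi\le C+\log^-|f(i)|.$$
The density of $\varpi$ is bounded below on $\mathcal I$, which proves the lemma. ∎

At $\omega=i$, the wave $P=pe^{-d\cdot x}$ is real and $a_0$ is the $H(\operatorname{curl})$ inner product. Also $-\kappa=\gamma:=\varepsilon+\sigma$. For real $V\in P+H(\operatorname{curl};\mathbb R^3)$ define
$$\mathcal J_{\mu,\gamma,P}(V)=\int_D\big(\mu^{-1}\operatorname{curl}V\cdot\operatorname{curl}V+\gamma V\cdot V\big)+a_0^{D^c}(V-P,V-P)-2a_0^D(V,P)+a_0^D(P,P).$$

**Lemma 3.** With $P^*=\operatorname{curl}P$,
$$-f(i)=\min\mathcal J_{\mu,\gamma,P},\qquad f(i)=\min\mathcal J_{\gamma,\mu,P^*}.$$

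*Proof.* The first functional is strictly convex, and its Euler equation is
$$a^D(V,v)+a_0^{D^c}(V-P,v)-a_0^D(P,v)=0.$$
This is (1), so the minimizer is $E$. Taking $v=E-P$ shows that the minimum is $a^D(E,P)-a_0^D(E,P)=-f(i)$.

Next let $H=\mu^{-1}\operatorname{curl}E$. Then $\operatorname{curl}H=-\gamma E$ and $\operatorname{curl}P^*=-P$. So $H$ solves the problem with $\mu$ and $\gamma$ interchanged and incident field $P^*$. By the same computation, the second minimum is
$$\int_D(\gamma^{-1}-I)\operatorname{curl}H\cdot\operatorname{curl}P^*+(\mu-I)H\cdot P^*=a_0^D(E,P)-a^D(E,P)=f(i).\qquad∎$$

## 5. The counterexamples

In both proofs, $\Theta$ is a smooth step function that rises from $0$ to $1$. It rises within $[1/2,1]$ in case (a), and within $[1/4,1/2]$ in case (b). The function $\eta\in C_c^\infty(\mathbb R)$ is fixed, has small support, and equals $1$ near $0$.

### Proof of Theorem 1

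The condition $\beta_2\ge t/2$ means
$$t\le2,\qquad s\ge2-t/2,\qquad r+s\ge2+t/2. \tag{10}$$
Hence $s\ge1$, and $s\ge2$ when $m\le0$. By (3), the tubular part of the layer satisfies
$$\begin{aligned}
\text{(a)}\quad&\mu\le C(\delta\Pi+\tau\tau^T),&\gamma^{-1}&\le C(\delta\Pi+\delta^2\tau\tau^T),\\
\text{(b)}\quad&\mu\le C(\Pi+\delta^{-1}\tau\tau^T),&\gamma^{-1}&\le CI.
\end{aligned} \tag{11}$$
On the caps of the layer, $\gamma^{-1}\le I$ in both cases. There $\mu\le I$ in case (a), and $\mu\le\delta^{-1}I$ in case (b). Write
$$\mathcal E(V)=\int_D\gamma^{-1}\operatorname{curl}V\cdot\operatorname{curl}V+\mu V\cdot V.$$

*A base field.* We construct $V_0$, equal to $P^*$ outside $D$, such that
$$\mathcal E(V_0)+|a_0^D(V_0,P^*)|\le C\delta. \tag{12}$$
In case (b), $V_0=P^*$ works because $|D|\le C\delta^2$.

In case (a), apply Lemma 1 to $P^*$ and put $V_0=\zeta P^*+\phi\nabla\zeta$. This field vanishes in the core and is $O(\delta^{-1})$. Moreover
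$$\operatorname{curl}V_0=\zeta\operatorname{curl}P^*+\nabla\zeta\times(P^*-\nabla\phi)=O(1).$$
Outside a set of volume $O(\delta^3)$ at the ends we have $\nabla\zeta\perp\tau$, so $\mu V_0\cdot V_0\le C\delta^{-1}$. On that set, $\mu V_0\cdot V_0\le C\delta^{-2}$. This proves (12).

*The magnetic field of a current on the wire.* Use tubular coordinates $(\xi,\rho,\theta)$ built from a parallel normal frame. They are orthogonal, with $\nabla\rho\times\nabla\theta=\tau/\rho$ and volume element $(1+O(\rho))\rho\,d\rho\,d\theta\,d\xi$. Choose a smooth $\varphi(\xi)$, supported in the interior of the arc, with $\int_\Gamma\varphi\,P\cdot\tau\,d\xi=1$. Put
$$h=\varphi(\xi)\,g(\rho)\,\nabla\theta,\qquad g(\rho)=\eta(\rho)\Theta(\rho/\delta).$$
Then
$$\operatorname{curl}h=\frac{\varphi g'}{\rho}\,\tau+\varphi'g\,\nabla\xi\times\nabla\theta.$$

Both $h$ and the last term are orthogonal to $\tau$, are $O(1/\rho)$, and vanish for $\rho<\delta/4$. Within $D$, the axial term is $O(\delta^{-2})$. It is supported in the layer in case (a) and in the core in case (b). In both cases $\gamma^{-1}\tau\cdot\tau\le C\delta^2$ on its support.

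By (11), the integrand of $\mathcal E(h)$ is therefore $O(\delta^{-2})$. Outside $D$ we have $|h|+|\operatorname{curl}h|\le C/\rho$. Hence
$$\mathcal E(h)\le C,\qquad a_0^{D^c}(h,h)\le C\Lambda.$$
Since $\int_0^\delta g'\,d\rho=1$, we also have
$$a_0^D(h,P^*)=\int_D\big(h\cdot P^*-\operatorname{curl}h\cdot P\big)=-2\pi+O(\delta).$$

*Conclusion.* Insert $V=V_0-zh$, with $z>0$, in the second formula of Lemma 3. For small $\delta$,
$$f(i)\le C\delta+C\Lambda z^2-z.$$
The choice $z=1/(2C\Lambda)$ gives $f(i)\le-c/\Lambda$. Lemma 2 now yields
$$\int_{\mathcal I}\frac{\log^-|f(\omega)|}{\log\Lambda}\,d\omega\le C.$$
Fix a sequence $\delta\to0$. By Fatou's lemma, the lower limit of the integrand is finite for almost every $\omega\in\mathcal I$. Since $|f(\omega)|\le4\pi|A(-d)|$ and $\mathcal I$ is arbitrary, Theorem 1 follows. ∎

### Proof of Theorem 3

We first define a cutoff operator, which is used again in Section 6. Let $\chi_\delta\in C_c^\infty(D_{2\delta};[0,1])$ equal $1$ near $\overline D$, with $|\nabla\chi_\delta|\le C/\delta$. For a smooth field $Q$ with $e_3\times Q=0$ on $\{x_3=0\}$, put
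$$TQ=\chi_\delta Q+x_3Q_3\nabla\chi_\delta .$$
Then
$$\operatorname{curl}TQ=\chi_\delta\operatorname{curl}Q+\nabla\chi_\delta\times\big(Q-\nabla(x_3Q_3)\big).$$
The last bracket vanishes on $\{x_3=0\}$. So $TQ$ and its curl are bounded, and are supported in a set of volume $O(\delta)$. Hence
$$TQ=Q\ \text{ near }\overline D,\qquad \|TQ\|\le C\delta^{1/2}\|Q\|_{C^2(B)}. \tag{13}$$

At $\omega=i$ we have $P=e_3e^{-x_1}$. Choose a smooth $\varphi(x_1,x_2)$, supported inside the square, with $\int\varphi e^{-x_1}dx_1dx_2=1$. Put
$$\psi=\varphi(x_1,x_2)\,\eta(x_3)\,\Theta(x_3/\delta).$$
Then $a_0^D(\nabla\psi,P)=1$, and $\nabla\psi$ is bounded outside $D$.

In $D$, the horizontal derivatives of $\psi$ are bounded, and $\gamma\le C\delta^{-1}I$ wherever $\nabla\psi\ne0$. The vertical derivative is $O(\delta^{-1})$, and in both cases it is supported where $\gamma_{33}\le C\delta$. Therefore
$$\int_D\gamma\nabla\psi\cdot\nabla\psi\le C.$$

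Insert $V=P-TP+z\nabla\psi$ in the first formula of Lemma 3. Since $V=z\nabla\psi$ in $D$,
$$-f(i)\le C\delta+Cz^2-2z.$$
A small fixed $z>0$ gives $f(i)\ge c>0$ for all small $\delta$. By Lemma 2 and Fatou's lemma, $\liminf_{\delta\to0}\log^-|f(\omega)|<\infty$ for almost every $\omega>0$. ∎

## 6. Proof of Theorem 4

Fix $\omega>0$, and let $\Gamma$ be the square. Define $\mathcal R$ on $D_{2\delta}\setminus D$ by moving each point along its normal ray from distance $\rho$ to distance $(3\delta-\rho)/2$. This map fixes $\partial D$ and sends the shell onto the layer. Its derivative has singular values in $[1/4,1]$. So pull-back by $\mathcal R$ is bounded on $H(\operatorname{curl})$, and on the $L^2$ norm of gradients, uniformly in $\delta$.

Let $Y\in H(\operatorname{curl})$ have compact support in $B$. Define $SY$ to be $Y$ in $D$, and outside $D$ the radiating solution of $\mathcal Lu=0$ with the same tangential trace.

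**Lemma 4.** For small $\delta$, $\|SY\|\le C\|Y\|$, with $C$ independent of $\delta$.

*Proof.* Suppose not. Then along a sequence $\delta\to0$ there are fields $u=SY$ with $\|u\|=1$ and $\|Y\|\to0$. By (5), a subsequence converges weakly in $H_{\rm loc}(\operatorname{curl})$, and smoothly off $\Gamma$, to a radiating field.

Testing with $\bar u-\bar Y$ on $B$ shows that the energy flux through $\partial B$ tends to zero. So the limit has zero far field, and it vanishes on the connected set $\mathbb R^3\setminus\Gamma$. Thus $u\rightharpoonup0$, and $u\to0$ smoothly off $\Gamma$.

The field $v=\chi(u-Y)$ vanishes in $D$. Take its Helmholtz decomposition in $\mathbb R^3$:
$$v=w+\nabla\phi,\qquad\operatorname{div}w=0.$$
Then $w\rightharpoonup0$ in $H^1$, so $w\to0$ in $L^2_{\rm loc}$. The one-dimensional Sobolev inequality in $x_3$ gives
$$\int_D|\nabla\phi|^2=\int_D|w|^2\le C\delta\,\|w\|_{L^2(B)}\|w\|_{H^1(B)}=o(\delta).$$

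Extend $\phi|_D$ to $D_{2\delta}$ by $\mathcal R$. Restrict it to the box $[-\ell-\delta,\ell+\delta]^2\times[-\delta,\delta]$, which lies between $D$ and $D_{2\delta}$. Then extend it to $\mathbb R^3$ by repeated even reflection in the faces, and call the result $\psi$. The ball $B$ meets $O(1/\delta)$ copies of the box, so $\nabla\psi\to0$ in $L^2(B)$.

The function $\phi_0=\phi-\psi$ vanishes in $D$, and $v-\nabla\phi_0\to0$ in $L^2(B)$. It has zero trace on $\Gamma$, so it is bounded in $H^1(B)$ by Poincaré's inequality. Since $\operatorname{div}u=0$ outside $\overline D$,
$$\int\chi^2|u|^2=\int\chi u\cdot\nabla\bar\phi_0+o(1)=-\int\bar\phi_0\,u\cdot\nabla\chi+o(1)\longrightarrow0.$$
So $u\to0$ in $L^2(B)$. The identity $a_0(u,\bar v)=0$ then gives $\int\chi|\operatorname{curl}u|^2\to0$. This contradicts $\|u\|=1$. ∎

**Step 1: the layer.** Let $Z=\zeta E$ in $D$. Extend $Z$ to $D_{2\delta}$ by pull-back under $\mathcal R$, and by zero beyond. The tangential traces match, so $Z\in H(\operatorname{curl};\mathbb R^3)$ and
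$$\|Z\|\le C\|\zeta E\|_{H(\operatorname{curl};D)}.$$

Put $b=-a_0^{D^c}(E,\bar Z)$. The fields $E$, $\zeta^2E$ and $Z$ have the same tangential trace on $\partial D$. So (1) gives
$$a^D(E,\bar E)=a^D(E,\zeta^2\bar E)=b.$$
The imaginary part of the first expression gives
$$\int_{D\setminus K}ME\cdot\bar E\le C\delta^{-t}|b|.$$
The real part of the second gives
$$\int_{D\setminus K}\mu^{-1}\operatorname{curl}(\zeta E)\cdot\operatorname{curl}(\zeta\bar E)=\operatorname{Re}b+\int_{D\setminus K}\Big(\omega^2\zeta^2\varepsilon E\cdot\bar E+\mu^{-1}(\nabla\zeta\times E)\cdot(\nabla\zeta\times\bar E)\Big).$$

In the layer $\nabla\zeta=2\nu/\delta$. By (4), the last term of the integrand is at most $4\delta^{-s}ME\cdot\bar E$. Also $\mu^{-1}\ge\delta^{2-s}I$ and $M\ge I$. Hence
$$\|Z\|^2\le C\big(\delta^{s-2}+\delta^{r+s-2-t}+\delta^{-2-t}\big)|b|\le C\delta^{1/2}|b|. \tag{14}$$
The last step uses $t\le-5/2$ and (10), by which the first two exponents are at least $-t/2$.

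**Step 2: the exterior field.** The aperture condition gives a wave $P_0=\pm e_3e^{i\omega d_0\cdot x}$, with $d_0\perp e_3$ and $\|P-P_0\|\le C\alpha$. By uniqueness, outside $D$ we have
$$E-P=SZ-S\big(\chi(P-P_0)\big)-u_0,\qquad u_0=S(TP_0). \tag{15}$$
Lemma 4 and (13) give $\|u_0\|\le C\delta^{1/2}$. The support of $Z$ has volume $O(\delta)$, so (15) and Lemma 4 also give
$$|b|\le C\|Z\|\big(\|Z\|+\alpha+\delta^{1/2}\big).$$
Combining this with (14) and absorbing for small $\delta$, we get $\|Z\|\le C(\alpha+\delta)$. By (6) and Lemma 4, the first two terms on the right of (15) have far fields $O(\alpha+\delta)$.

**Step 3: symmetry.** Let $\Sigma$ be the reflection $x_3\mapsto-x_3$, and put $u^\#(x)=-\Sigma u(\Sigma x)$. This operation commutes with $\mathcal L$ and fixes $P_0$. Since $D$ is symmetric, uniqueness gives $u_0^\#=u_0$.

In (6) we may therefore replace $Q$ by $Q'=(Q+Q^\#)/2$. This field satisfies $e_3\times Q'=0$ on $\{x_3=0\}$. By (13),
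$$4\pi\,|q\cdot(u_0)_\infty(\hat x)|=|\langle\mathcal Lu_0,Q'\rangle|=|a_0(u_0,TQ')|\le C\|u_0\|\,\|TQ'\|\le C\delta.$$
Together with Step 2, this proves $|A(\hat x)|\le C(\alpha+\delta)$. ∎

## References

1. Y. Deng, H. Liu, G. Uhlmann, *Full and partial cloaking in electromagnetic scattering*, Arch. Ration. Mech. Anal. 223 (2017); arXiv:1509.01336. All statements are quoted from the arXiv version.
2. J. Li, H. Liu, L. Rondi, G. Uhlmann, *Regularized transformation-optics cloaking for the Helmholtz equation: from partial cloak to full cloak*, arXiv:1301.7013.
3. Y. Deng, H. Liu, G. Uhlmann, *On regularized full- and partial-cloaks in acoustic scattering*, arXiv:1502.01174.
4. G. Bao, H. Liu, *Nearly cloaking the full Maxwell equations*, arXiv:1210.2447.
5. G. Bao, H. Liu, J. Zou, *Nearly cloaking the full Maxwell equations: cloaking active contents with general conducting layers*, J. Math. Pures Appl. 101 (2014), 716–733.
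6. H.-M. Nguyen, L. Tran, *Approximate cloaking for electromagnetic waves via transformation optics: cloaking vs infinite energy*, arXiv:1811.00406.
7. Y. Capdeboscq, R. Griesmaier, M. Knöller, *An asymptotic representation formula for scattering by thin tubular structures and an application in inverse scattering*, arXiv:2010.00834.
8. E. Hallén, *Theoretical investigations into the transmitting and receiving qualities of antennae*, Nova Acta Regiae Soc. Sci. Upsaliensis 11 (1938), 1–44.
9. C. Sohl, M. Gustafsson, G. Kristensson, *Physical limitations on broadband scattering by heterogeneous obstacles*, J. Phys. A 40 (2007).
10. M. Cassier, G. W. Milton, *Bounds on Herglotz functions and fundamental limits of broadband passive quasi-static cloaking*, arXiv:1610.08592.
11. R. Kohn, D. Onofrei, M. Vogelius, M. Weinstein, *Cloaking via change of variables for the Helmholtz equation*, Comm. Pure Appl. Math. 63 (2010).
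12. A. Alù, N. Engheta, *Achieving transparency with plasmonic and metamaterial coatings*, Phys. Rev. E 72 (2005), 016623.
13. H. Liu, L. Rondi, J. Xiao, *Mosco convergence for H(curl) spaces, higher integrability for Maxwell's equations, and stability in direct and inverse EM scattering problems*, arXiv:1603.07555.
14. P. Monk, *Finite Element Methods for Maxwell's Equations*, Oxford University Press, 2003; D. Colton, R. Kress, *Inverse Acoustic and Electromagnetic Scattering Theory*, Springer.
15. F. Murat, *Compacité par compensation*, Ann. Scuola Norm. Sup. Pisa 5 (1978), 489–507.
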